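\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\ppp}{\partial}
\newcommand{\ooo}{\overline}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\allowdisplaybreaks

\title[]{Inverse Schr\"odinger problem with final data of a single state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We study the Schr\"odinger equation in $\R^n$ with a real
time-independent potential. We prove that one wave function at one positive
time determines a smooth compactly supported potential together with the
initial state. The initial state is only required to be non-zero and to
decay exponentially, and the result fails for decay like
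$e^{-|x|^\theta}$ with $\theta<1$. If the initial state is known and
positive and $n\ge2$, then it is enough to observe the final state on an
arbitrarily small open set outside a ball carrying the potential. The proof
turns the final state into Cauchy data of an elliptic equation and applies
a Carleman estimate with a singular weight.}
\\
{\bf Key words.} initial-to-final-state inverse problem, Schr\"odinger
equation, single measurement, uniqueness, inverse elliptic problem,
Carleman estimate
\\
{\bf AMS subject classifications.} 35R30, 35Q41, 35B60
\end{abstract}

\section{Introduction}

Let $n\ge1$ and let $V_1,V_2\in L^\infty(\R^n)$ be real-valued. The operators
$$
A_0=-\Delta,\qquad A_1=-\Delta+V_1,\qquad A_2=-\Delta+V_2
$$
are self-adjoint in $L^2(\R^n)$ with the domain $H^2(\R^n)$. This article is
devoted to the following question.

\head{Inverse problem.}
{\it For $j=1,2$, let $u_j(t)=e^{-itA_j}a_j$ be the solution to
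\begin{equation}
\left\{\begin{array}{l}
i\ppp_tu_j=-\Delta u_j+V_j(x)u_j\quad\mbox{in }\R^n\times\R,\\
u_j(x,0)=a_j(x),\quad x\in\R^n,
\end{array}\right.
\end{equation}
where $a_j\in L^2(\R^n)$ is localized in space and need not be known.
Fix $T>0$. Does
$$
u_1(\cdot,T)=u_2(\cdot,T)\quad\mbox{imply}\quad V_1=V_2\,?
$$}

The recovery of a potential from initial and final states was introduced by
Caro and Ruiz \cite{CR}. They proved that the operator which sends every
initial state to its final state determines a super-exponentially decaying
potential, which may depend on time. Ca\~nizares, Caro, Parissis and
Zacharopoulos \cite{CCPZ} weakened the decay for time-independent
potentials. For later developments and for the heat operator, see Alberola,
Aroua and Caro \cite{AAC} and the references there. These results use
infinitely many states. For a time-independent potential, the data depend on
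$2n$ variables and the unknown on $n$. As far as we know, it has remained
open whether one state, or any finite number of states, is sufficient.

The known results with a single solution use an observation over a time
interval. Baudouin and Puel \cite{BP}, following the method of Bukhgeim and
Klibanov \cite{BK}, determine a potential from lateral boundary data and a
known initial state without zeros. Feizmohammadi and Krupchyk \cite{FK}
allow an unknown initial state on a closed manifold, under geometric and
genericity assumptions.

Final data of one solution have been studied for parabolic equations.
Bouchouev and Isakov \cite{BI} proved the uniqueness in one dimension for a
coefficient known on a subinterval, by converting final data into lateral
data through analyticity in time. See Triki \cite{Tr} and Lin and Lin
\cite{LL} for the diffusivity, and Cristofol and Kawano \cite{CK} for the
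potential, including a counterexample. In contrast with the heat semigroup,
the group $e^{-itA_j}$ is unitary and has no maximum principle. Our purpose
is to show that nevertheless one final state suffices for (1.1).

\medskip
We impose

\head{Condition 1:} there is a constant $\ep>0$ such that
\begin{equation}
e^{2\ep|x|}V_j\in L^\infty(\R^n),\qquad e^{\ep|x|}a_j\in L^2(\R^n),
\qquad j=1,2.
\end{equation}

We shall see that $u_j(\cdot,t)$ is then continuous for each $t>0$. Our main
result is local in space, and the two observation times may be different.

\head{Theorem 1.}
{\it Assume Condition 1 and $a_1\ne0$, and let $T_1,T_2>0$. Let
$D\subset\R^n$ be a domain and let $\omega\subset D$ be a non-empty open set.
Suppose that $V_1=V_2$ a.e.\ in $\omega$ and
$$
u_1(\cdot,T_1)=u_2(\cdot,T_2)=:b\quad\mbox{in }D.
$$
{\rm (i)} We have $V_1=V_2$ a.e.\ in each connected component of
$\{x\in D;\ b(x)\ne0\}$ which meets $\omega$.
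\\
{\rm (ii)} If $V_1,V_2\in C^\infty(D)$, then $V_1=V_2$ in the whole of $D$.}

\medskip
Two compactly supported potentials agree outside a ball. Hence Theorem 1
with $D=\R^n$ and the invertibility of $e^{-iTA_1}$ answer the inverse
problem as follows.

\head{Corollary.}
{\it Let $V_1,V_2\in C_0^\infty(\R^n)$ be real-valued, let
$e^{\ep|x|}a_j\in L^2(\R^n)$ for some $\ep>0$, and let $a_1\ne0$. If
$u_1(\cdot,T)=u_2(\cdot,T)$ in $\R^n$ for one $T>0$, then $V_1=V_2$ and
$a_1=a_2$.}

\medskip
Nothing is assumed on the size of the potentials, on $T$, or on the zeros of
the states. If we may choose the initial state, for instance a Gaussian, then
a small part of the final state is enough.

\head{Theorem 2.}
{\it Let $n\ge2$, let $B$ be an open ball, and let
$V_1,V_2\in C_0^\infty(B)$ be real-valued. Let $a_1=a_2=a\in C^\infty(\R^n)$
be real-valued, with $a>0$ on $\ooo B$ and $e^{\ep|x|}a\in L^2(\R^n)$ for
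some $\ep>0$. If $T>0$ and $u_1(\cdot,T)=u_2(\cdot,T)$ in a non-empty open
subset of $\R^n\setminus\ooo B$, then $V_1=V_2$.}

\medskip
The exponential decay of the initial states in Theorem 1 and the Corollary
is sharp in the following sense.

\head{Proposition.}
{\it Let $0<\theta<1$, $T>0$, $V_1=0$ and $0\le V_2\in C_0^\infty(\R^n)$.
Then there are non-zero $a_1,a_2$ such that
$e^{|x|^\theta}a_j\in L^2(\R^n)$ and $u_1(\cdot,T)=u_2(\cdot,T)$ in $\R^n$.}

\head{Example.}
The set $\omega$ cannot be omitted from Theorem 1. Let $n=1$, $V_1=0$,
$V_2=-2\operatorname{sech}^2x$ and $b=\operatorname{sech}x$, so that
$A_2b=-b$. The states $a_1=e^{iTA_0}b$ and $a_2=e^{-iT}b$ both evolve into
$b$ at time $T$. The Fourier transform of $a_1$ is a multiple of
$e^{iT\xi^2}\operatorname{sech}(\pi\xi/2)$. It is holomorphic and decays
exponentially in every strip $|\IM\xi|\le q$ with $q<\min\{1,\pi/(4T)\}$.
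By the Paley--Wiener theorem, Condition 1 holds.

\head{Remark.}
Our idea comes from Imanuvilov and Yamamoto \cite{IY23}. For a parabolic
equation $\ppp_tu=-Au$ with initial value $a$, they form the solution
$\cosh(s\sqrt A)a$ of an elliptic equation with one more variable, and apply
the method of \cite{BK} to that equation. For this, they assume a fast
decay of the Fourier coefficients of $a$. No such decay is available here:
in general $\cosh(s\sqrt{A_j})u_j(T)$ does not exist in $L^2(\R^n)$ for any
real $s\ne0$. We show that it always exists {\it locally in $x$}, because
the high frequencies have left every bounded set by the time $T$.

Some other ingredients have known antecedents. The passage to an elliptic
equation goes back to Landis and Oleinik \cite{LO}. The continuation of the
resolvent between exponential weights is classical, see Rauch \cite{Ra},
and for $V=0$ the smoothing effect is that of Hayashi and Saitoh \cite{HS}.
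Our singular weight is modelled on unique continuation at the conformal
infinity of hyperbolic space, as in Mazzeo \cite{Ma}. Uniqueness theorems for
one fixed equation with conditions at two times are found in Kenig, Ponce
and Vega \cite{KPV}.

We do not treat the time-dependent or slowly decaying potentials which are
allowed in \cite{CR} and \cite{CCPZ}, where all the states are given.

\medskip
There are four more sections. Section 2 states the Carleman estimate, and
Section 3 contains the proof of Theorem 1. Theorem 2 and the Proposition are
proved in Section 4, and the Carleman estimate in Section 5.

\section{The key Carleman estimate}

The final state may vanish on a hypersurface, and the usual argument of
\cite{BK} stops there. In order to cross it, we use a weight which blows up
on the hypersurface and which concentrates, in the additional variable $s$,
at the scale of the distance to the hypersurface.

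Let $x_0\in\R^n$, $0<R_0\le\frac12$, and let $r$ be a smooth real function on
the closed ball $\ooo{B(x_0,R_0)}$ such that
\begin{equation}
|\nabla r|=1,\qquad |\ppp^\alpha r|\le M\quad\mbox{for }2\le|\alpha|\le4.
\end{equation}
For $0<R\le R_0$ and $\beta>0$, we define
$$
h(x,s)=R^2-|x-x_0|^2-s^2,
$$
$$
Q=\{(x,s);\ 0<r(x)<h(x,s)\},\qquad Q_0=\{x;\ (x,0)\in Q\},
$$
and on $Q$
\begin{equation}
\rho=\frac hr,\qquad
\va=\log\rho-\frac\beta2\log\Bigl(1+\frac{s^2}{r^2}\Bigr).
\end{equation}
We write $\Delta_{x,s}=\Delta+\ppp_s^2$.

\head{Lemma 2.1 (singular Carleman estimate).}
{\it There are $\beta>0$ and $R_*\in(0,R_0]$, depending only on $n,R_0$ and
$M$, with the following property. For $0<R\le R_*$ and $V\in L^\infty(Q)$,
there are $C,\tau_0>0$ such that
$$
\int_{Q_0}r^{-1}|\ppp_sv(x,0)|^2e^{2\tau\va(x,0)}dx
\le C\int_Q|\Delta_{x,s}v-Vv|^2e^{2\tau\va}\,dxds
$$
for all $\tau\ge\tau_0$ and all $v\in H^2(Q)$ with compact support in $Q$.}

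\medskip
The proof is given in Section 5. Note that $\beta$ and $R_*$ do not change
if a constant is added to $r$.

\section{Proof of Theorem 1}

The proof has four steps. The first two construct the elliptic solution.
There we omit the index $j$ from $A_j,V_j,a_j,T_j$, and we write
$b=e^{-iTA}a$, $W=e^{-\ep|x|}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\head{First Step: continuation of the resolvent.}

We use the limiting absorption principle in the following form (Agmon
\cite{Ag}, Yafaev \cite{Ya}): the operator
$\langle x\rangle^{-1}(A_0-k^2)^{-1}\langle x\rangle^{-1}$ in $L^2(\R^n)$,
defined for $\RE k\ge1$ and $\pm\IM k>0$, extends continuously in norm to
$\pm\IM k\ge0$, and its norm is at most $C/|k|$. Thus the same is true of
$$
F_0^\pm(k):=W(A_0-k^2)^{-1}W,\qquad \pm\IM k>0.
$$
Let $\widehat g$ be the unitary Fourier transform of $g$, and define
$\Gamma(k):L^2(\R^n)\to L^2(\mathbb S^{n-1})$ by
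$$
(\Gamma(k)g)(\xi)=k^{\frac{n-1}2}\,\widehat{Wg}(k\xi),\qquad |\xi|=1.
$$
For real $k\ge1$, Stone's formula reads
\begin{equation}
F_0^+(k)-F_0^-(k)=\frac{\pi i}{k}\,\Gamma(k)^*\Gamma(k).
\end{equation}
The same formula with $\langle x\rangle^{-1}$ in place of $W$ gives
\begin{equation}
p^{\frac{n-1}2}\|\widehat g(p\,\cdot)\|_{L^2(\mathbb S^{n-1})}
\le C\|\langle x\rangle g\|_{L^2(\R^n)},\qquad p\ge1.
\end{equation}

The operator $\Gamma(k)$ is holomorphic for $\RE k>0$, $|\IM k|<\ep$, since
its kernel is holomorphic and square integrable. For $k=p+iq$, we expand
$e^{q\xi\cdot x}$ to obtain
$$
\widehat{Wg}(k\xi)=\sum_\alpha\frac{q^{|\alpha|}\xi^\alpha}{\alpha!}\,
\widehat{x^\alpha Wg}(p\xi).
$$
We have $\langle x\rangle|x|^lW\le C\,l!\,(2/\ep)^l$ and
$\sum_{|\alpha|=l}1/\alpha!=n^l/l!$. Put $\delta=\min\{1,\ep/(4n)\}$.
Then (3.2) yields
$$
\|\Gamma(k)\|\le C\sum_{l\ge0}\Bigl(\frac{2n|q|}{\ep}\Bigr)^l\le 2C
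\qquad\mbox{for }p\ge1,\ |q|\le\delta .
$$
Hence $\Gamma(\ooo k)^*\Gamma(k)$ is bounded and holomorphic in the
half-strip $\RE k>1$, $|\IM k|<\delta$. By (3.1) and Morera's theorem, each
of $F_0^\pm$ continues holomorphically across the real axis to this
half-strip, with norm at most $C/|k|$.

By (1.2), the function $\widetilde V=W^{-2}V$ is bounded. We fix $k_0>2$ so
large that $\|F_0^\pm(k)\widetilde V\|\le\frac12$ in
$S=\{\RE k>k_0-1,\ |\IM k|<\delta\}$. Then
\begin{equation}
F^\pm(k):=(I+F_0^\pm(k)\widetilde V)^{-1}F_0^\pm(k)
\end{equation}
is holomorphic in $S$, with norm at most $C/|k|$. By the resolvent identity,
$F^\pm(k)=W(A-k^2)^{-1}W$ for $k\in S$ with $\pm\IM k>0$.

\head{Second Step: the elliptic solution.}

The function $\cosh(s\sqrt\lambda)$ is entire in $(s,\lambda)$, and $A$ is
bounded below. Therefore, for $\eta>0$,
$$
w^\eta(s):=\cosh(s\sqrt A)\,e^{-\eta A}b
$$
is an even entire function of $s$ with values in $H^2(\R^n)$, and
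$\ppp_s^2w^\eta=Aw^\eta$. Let $\Pi$ be the spectral projection of $A$ for
$(-\infty,k_0^2]$. Stone's formula gives
\begin{equation}
\begin{split}
Ww^\eta(s)={}&W\cosh(s\sqrt A)\,e^{-(\eta+iT)A}\,\Pi a\\
&+\frac1{\pi i}\int_{\mathcal C}\cosh(sk)\,e^{-(\eta+iT)k^2}
\bigl(F^+(k)-F^-(k)\bigr)W^{-1}a\;k\,dk
\end{split}
\end{equation}
with $\mathcal C=[k_0,\infty)$. Here $W^{-1}a\in L^2(\R^n)$ by (1.2).

By the First Step and the Gaussian decay of $e^{-\eta k^2}$, we may take for
$\mathcal C$ the segment from $k_0$ to $k_0-i\delta/2$ followed by the
half-line $k=p-i\delta/2$, $p\ge k_0$. On this half-line,
$$
\bigl|\cosh(sk)\,e^{-(\eta+iT)k^2}\bigr|
\le e^{\delta|\IM s|}\,e^{-(T\delta-|\RE s|)p}
$$
uniformly in $\eta\ge0$. Put $s_0=T\delta/2$. As $\eta\to0$, the right-hand
side of (3.4) converges in $L^2(\R^n)$, locally uniformly in the strip
$|\RE s|<s_0$. We denote the limit by $Ww(s)$. Then $w$ is even and
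holomorphic in the strip with values in $L^2_{\rm loc}(\R^n)$, and
\begin{equation}
\ppp_s^2w+\Delta w-Vw=0,\qquad w(\cdot,0)=b,\qquad \ppp_sw(\cdot,0)=0.
\end{equation}
On the imaginary axis $w^\eta$ converges in $L^2(\R^n)$ by the spectral
theorem, so that
\begin{equation}
w(\cdot,i\sigma)=\cos(\sigma\sqrt A)\,b,\qquad\sigma\in\R.
\end{equation}

We apply the interior $L^p$-estimates to $\Delta w=Vw-\ppp_s^2w$, together
with Cauchy's estimates in $s$ and the Sobolev embedding. After finitely many
iterations, $w$ is holomorphic with values in $W^{2,p}_{\rm loc}(\R^n)$, for
any given $p<\infty$. In particular, $b$ and all the functions $\ppp_s^lw$
and $\nabla\ppp_s^lw$ are continuous. For real $s$, the equation (3.5) is
elliptic, so $w$ is smooth wherever $V$ is smooth. Moreover,
\begin{equation}
\ppp_s^{2l}w(\cdot,0)=(-\Delta+V)^lb,\qquad \ppp_s^{2l+1}w(\cdot,0)=0,
\qquad l\ge0.
\end{equation}

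We now restore the index $j$, and take for $s_0$ the smaller of the two
constants. We need two consequences of (3.7).

\smallskip
(A) {\it If $V_1=V_2$ and $u_1(\cdot,T_1)=u_2(\cdot,T_2)$ in an open set $O$,
then $w_1=w_2$ in $O$ for all $s$ in the strip.}

Indeed, the Taylor series at $s=0$ agree in $O$.

\smallskip
(B) {\it If $V_1\in C^\infty(D)$, then $u_1(\cdot,T_1)$ vanishes to at most
finite order at each point of $D$.}

Otherwise $w_1$ vanishes to infinite order at a point $(x,0)$. The strong
unique continuation theorem states that an $H^2_{\rm loc}$-solution of
$|\Delta_{x,s}w|\le C|w|$ in a domain is zero if it vanishes to infinite order
at a point (\cite{H}, Section 17.2). Hence $w_1=0$ in
$\R^n\times(-s_0,s_0)$, which contradicts $a_1\ne0$.

\head{Third Step: local uniqueness.}

From now on $s$ is real. We set
$$
f=V_1-V_2,\qquad y=w_1-w_2,\qquad z=\ppp_sy\qquad
\mbox{in }D\times(-s_0,s_0).
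$$
By (3.5), we have $\Delta_{x,s}y-V_1y=fw_2$ and $y(\cdot,0)=0$. Therefore
\begin{equation}
\Delta_{x,s}z-V_1z=f\,\ppp_sw_2,\qquad \ppp_sz(\cdot,0)=fb.
\end{equation}

\head{Lemma 3.1.}
{\it Let $r,\beta$ and $R\le R_*$ be as in Section 2, with $R<s_0$ and
$\ooo{B(x_0,R)}\subset D$. Assume that, for an integer $m\ge0$ and a constant
$c>0$,
\begin{equation}
|b|\ge c\,r^m,\qquad |\ppp_sw_2|\le C(r+|s|)^{m-1}\qquad\mbox{in }Q,
\end{equation}
and that, for every $N$,
\begin{equation}
|f|+|z|+|\nabla_{x,s}z|\le C_Nr^N\qquad\mbox{in }Q.
\end{equation}
Then $f=0$ a.e.\ in the set $\{x;\ 0<3r(x)<R^2-|x-x_0|^2\}$.}

\head{Proof.}
Choose a non-decreasing $\chi\in C^\infty(\R)$ which equals $0$ on
$(-\infty,\frac32]$ and $1$ on $[2,\infty)$. The function $v=\chi(\rho)z$
satisfies
$$
\Delta_{x,s}v-V_1v=\chi(\rho)f\,\ppp_sw_2+E,\qquad
E:=[\Delta_{x,s},\chi(\rho)]z.
$$
The term $E$ is supported where $\rho\le2$. There we have $e^{\va}\le2$, and
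$|E|\le C(r^{-2}|z|+r^{-1}|\nabla_{x,s}z|)\le C$ by (3.10).

For $\eta>0$, the function $\chi(r/\eta)v$ has compact support in $Q$, and we
apply Lemma 2.1 to it. Since $e^{\tau\va}\le r^{-\tau}$, the terms with
derivatives of $\chi(r/\eta)$ tend to zero as $\eta\to0$ for each fixed
$\tau$, by (3.10). Thus Lemma 2.1 holds for $v$ itself.

Put $\rho_0(x)=\rho(x,0)$ and
$$
J(\tau)=\int_{Q_0}r^{2m-1}\chi(\rho_0)^2|f|^2\rho_0^{2\tau}\,dx.
$$
This is finite by (3.10). As $\rho$ is even in $s$, (3.8) gives
$\ppp_sv(\cdot,0)=\chi(\rho_0)fb$. Hence Lemma 2.1 and (3.9) imply
$$
J(\tau)\le C\int_Q\chi(\rho)^2|f|^2(r+|s|)^{2m-2}e^{2\tau\va}\,dxds+C4^\tau .
$$
In $Q$ we have $\rho\le\rho_0$, and so $\chi(\rho)\le\chi(\rho_0)$ and
$e^{2\tau\va}\le\rho_0^{2\tau}(1+s^2/r^2)^{-\beta\tau}$. Substituting
$s=r\sigma$, we arrive at
$$
J(\tau)\le CJ(\tau)\int_\R(1+|\sigma|)^{2m-2}(1+\sigma^2)^{-\beta\tau}d\sigma
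+C4^\tau ,
$$
where $C$ is independent of $\tau$. The last integral tends to zero as
$\tau\to\infty$ by dominated convergence. Consequently $J(\tau)\le C4^\tau$
for large $\tau$, and
$$
\int_{\{\rho_0>3\}}r^{2m-1}|f|^2dx\le C\Bigl(\frac49\Bigr)^\tau .
$$
We let $\tau\to\infty$ to finish the proof. $\blacksquare$

\head{Fourth Step: propagation through $D$.}

Let $K$ be the support of $f$ in $D$, that is, the complement in $D$ of the
largest open set where $f=0$ a.e. Let $\ppp K$ denote its boundary relative
to $D$. We have $\omega\cap K=\emptyset$, and (A) gives
\begin{equation}
y=0\quad\mbox{in }(D\setminus K)\times(-s_0,s_0).
\end{equation}

We first prove that
\begin{equation}
b=0\quad\mbox{on }\ppp K.
\end{equation}
Suppose that $x_1\in\ppp K$ and $b(x_1)\ne0$. Choose $x_*\in D\setminus K$ so
close to $x_1$ that $|x_*-x_1|\le1$ and the closed ball with center $x_*$ and
radius $2|x_*-x_1|$ lies in $\{x\in D;\ b(x)\neq0\}$. The distance $d>0$ from
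$x_*$ to $K$ is attained at a point $x_0\in K$. We set
$$
r(x)=|x-x_*|-d+\eta .
$$
This function satisfies (2.1) with $R_0=d/2$ and with $M$ independent of
$\eta$. We fix first $R\le R_*$ with $R<s_0$, and then $\eta\in(0,R^2/3)$.

The functions $f$ and $z$ vanish where $r<\eta$, by (3.11). Since $f$, $z$ and
$\nabla_{x,s}z$ are bounded in $Q$, we obtain (3.10). Also (3.9) holds with
$m=0$, because $|b|$ is bounded below and $\ppp_sw_2$ is bounded in $Q$. As
$r(x_0)=\eta$, Lemma 3.1 shows that $f=0$ near $x_0$. This contradicts
$x_0\in K$, and (3.12) is proved.

By (3.12), a component of $\{x\in D;\ b(x)\ne0\}$ contains no point of
$\ppp K$. If it meets $\omega$, then it is disjoint from $K$. This proves (i).

\medskip
Next let $V_1,V_2\in C^\infty(D)$, and suppose that $K\ne\emptyset$. Since $D$
is connected and $K\ne D$, the set $\ppp K$ is not empty. By (B) and (3.12),
the minimum $m$ of the vanishing orders of $b$ at the points of $\ppp K$
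satisfies $1\le m<\infty$. Let it be attained at $x_0$.

We can choose a multi-index $\alpha$ with $|\alpha|=m-1$ such that one of the
functions $\RE\ppp^\alpha b$, $\IM\ppp^\alpha b$ has non-zero gradient at
$x_0$. This function vanishes on $\ppp K$. Thus, in a small neighborhood
$\mathcal N$ of $x_0$, the set $\ppp K$ is contained in a smooth hypersurface
$\Sigma$ which divides $\mathcal N$ into two domains $\mathcal N^\pm$.

Each of $\mathcal N^\pm$ is either contained in $K$ or disjoint from $K$. They
are not both contained in $K$, since $x_0$ is not an interior point of $K$.
They are not both disjoint from $K$, since $x_0$ lies in the closure of the
open set $\{f\ne0\}$. We may therefore assume
$$
\mathcal N^+\subset K,\qquad \mathcal N^-\cap K=\emptyset,\qquad
\mbox{and hence}\quad\Sigma\subset\ppp K .
$$
Let $r$ be the signed distance to $\Sigma$, positive in $\mathcal N^+$. It
satisfies (2.1) near $x_0$. We verify the assumptions of Lemma 3.1 for small
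$R$.

The function $b$ vanishes to order at least $m$ at all the points of
$\Sigma$, and to order exactly $m$ at $x_0$. Hence $b=r^m\widetilde b$, where
$\widetilde b$ is smooth and $\widetilde b(x_0)\ne0$. By (3.7), all the
derivatives of $w_2$ in $(x,s)$ of order less than $m$ vanish on
$\Sigma\times\{0\}$. Taylor's formula now gives (3.9). The functions $f$ and
$z$ are smooth and vanish where $r<0$, by (3.11). This gives (3.10).

Lemma 3.1 yields $f=0$ on the positive side of $\Sigma$ near $x_0$, and so in
a full neighborhood of $x_0$. This contradicts $x_0\in K$. Thus $K=\emptyset$,
and the proof of Theorem 1 is complete. $\blacksquare$

\section{Proofs of Theorem 2 and the Proposition}

\head{Proof of Theorem 2.}
Let $O=\R^n\setminus\ooo B$ and $b_j=u_j(\cdot,T)$, and let $w_j$ be as in
the Second Step. By (3.5), $w_j$ is harmonic in $O\times(-s_0,s_0)$. Hence
$b_j$ is real analytic in $O$. Since $O$ is connected for $n\ge2$, we have
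$b_1=b_2$ in $O$. Then (A) and (3.6) give
\begin{equation}
\cos(\sigma\sqrt{A_1})\,b_1=\cos(\sigma\sqrt{A_2})\,b_2\quad\mbox{in }O,
\qquad\sigma\in\R.
\end{equation}

Let $\mathcal E_j$ be the spectral measure of $A_j$. For
$\psi\in C_0^\infty(O)$, consider the finite complex measure
$$
\mu=(\mathcal E_1(\cdot)b_1,\psi)_{L^2}-(\mathcal E_2(\cdot)b_2,\psi)_{L^2},
$$
whose support is bounded below. By (4.1),
$\int\cos(\sigma\sqrt\lambda)\,d\mu(\lambda)=0$ for all $\sigma$. We multiply
by $(4\pi t)^{-1/2}e^{-\sigma^2/(4t)}$ and integrate in $\sigma$, which gives
$\int e^{-t\lambda}d\mu(\lambda)=0$ for all $t>0$. Hence $\mu=0$.
Integrating $e^{iT\lambda}\cos(\sigma\sqrt\lambda)$ against $\mu$, we see that
the functions
$$
v_j(\cdot,\sigma):=\cos(\sigma\sqrt{A_j})\,a,\qquad j=1,2,
$$
coincide in $O\times\R$.

The function $v_j$ is the smooth real solution of
$\ppp_\sigma^2v_j-\Delta v_j+V_jv_j=0$ with the initial data $(a,0)$. Thus
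$y=v_1-v_2$ satisfies
\begin{equation}
\left\{\begin{array}{l}
\ppp_\sigma^2y-\Delta y+V_1y=f(x)G(x,\sigma)\quad\mbox{in }B\times(0,\infty),\\
y(\cdot,0)=\ppp_\sigma y(\cdot,0)=0\quad\mbox{in }B,\\
y=\ppp_\nu y=0\quad\mbox{on }\ppp B\times(0,\infty),
\end{array}\right.
\end{equation}
with $f=V_2-V_1$ and $G=v_2$. The theorem of Bukhgeim and Klibanov for the
wave equation (\cite{BK}; see also \cite{BY}, \cite{Kl}) states that (4.2)
implies $f=0$ if $y,V_1,f,G$ are smooth up to the boundary and
$G(\cdot,0)>0$ on $\ooo B$. Here $G(\cdot,0)=a$, and so $V_1=V_2$.
$\blacksquare$

\head{Proof of the Proposition.}
Fix $\vartheta\in(\theta,1)$. Choose a function $b\neq0$ in the Gevrey class
of order $1/\vartheta$, whose support is contained in a ball $B(0,r_0)$ and
is disjoint from the support of $V_2$. We set $a_j=e^{iTA_j}b$. Then both
final states equal $b$, and it remains to estimate $e^{iTA}b$ for $A=A_1$ and
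$A=A_2$. Norms without subscript are in $L^2(\R^n)$.

We have $A\ge0$ and $A^lb=(-\Delta)^lb$, so that
$\|A^lb\|\le C^{l+1}((2l)!)^{1/\vartheta}$ for all $l$. Optimizing in $l$, we
obtain, for $L\ge1$,
$$
\|{\bf 1}_{[L/2,\infty)}(\sqrt A)\,b\|\le Ce^{-cL^\vartheta}.
$$
Define
$$
\chi_L(k)=\frac1{\sqrt\pi}\int_{-L}^Le^{-(k-p)^2}dp,\qquad
g(k)=e^{iTk^2}\chi_L(k).
$$
For real $k$ we have $0\le\chi_L\le1$, and $1-\chi_L(k)\le e^{-L^2/4}$ if
$|k|\le L/2$. Therefore
\begin{equation}
\|e^{iTA}b-g(\sqrt A)b\|\le Ce^{-cL^\vartheta}.
\end{equation}
The function $g$ is even and entire, and
$|g(k+iq)|\le e^{1+2T|k|}\chi_L(k)$ for real $k$ and $|q|\le1$. A shift of the
contour gives $|\widehat g(\sigma)|\le Ce^{2TL-|\sigma|}$. Now
$$
g(\sqrt A)b=\frac1{\sqrt{2\pi}}\int_\R\widehat g(\sigma)
\cos(\sigma\sqrt A)\,b\,d\sigma ,
$$
and $\cos(\sigma\sqrt A)b$ vanishes for $|x|>r_0+|\sigma|$ by the finite speed
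of propagation. Together with (4.3), this yields
$$
\|e^{iTA}b\|_{L^2(\{|x|>r_0+4TL\})}\le Ce^{-2TL}+Ce^{-cL^\vartheta},
\qquad L\ge1.
$$
Since $\theta<\vartheta$, we conclude that $e^{|x|^\theta}a_j\in L^2(\R^n)$.
$\blacksquare$

\section{Appendix: Proof of Lemma 2.1}

In this section $\nabla$ and $\Delta$ act on $(x,s)$, and $\|\cdot\|$ and
$(\cdot,\cdot)$ are the norm and the scalar product of $L^2(Q)$.

In $Q$ we have $r<h\le R^2$ and $|(x-x_0,s)|<R$. Hence, for $1\le l\le4$,
$$
|\nabla^l\log h|\le CR\,r^{-l},\qquad
\Bigl|\nabla^l\log\Bigl(1+\frac{s^2}{r^2}\Bigr)\Bigr|\le Cr^{-l},
$$
where $C$ depends only on $n$ and $M$. Moreover,
$\nabla^2(-\log r)=r^{-2}\nabla r\otimes\nabla r-r^{-1}\nabla^2r$, and the
last term is bounded by $CR^2r^{-2}$. Thus we can fix $\beta$ and $R_*$ so
small that, for $R\le R_*$,
$$
\Bigl|\nabla\va+\frac{\nabla r}r\Bigr|\le\frac1{10\,r},\qquad
\Bigl|\nabla^2\va-\frac{\nabla r\otimes\nabla r}{r^2}\Bigr|\le\frac1{10\,r^2},
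\qquad|\Delta^2\va|\le\frac C{r^4}.
$$
Since $|\nabla r|=1$, it follows that, for all $\zeta\in\mathbb C^{n+1}$,
\begin{equation}
|\nabla\va|^2\le\frac2{r^2},\qquad
\nabla^2\va(\zeta,\ooo\zeta)\ge-\frac{|\zeta|^2}{10\,r^2},\qquad
\nabla^2\va(\nabla\va,\nabla\va)\ge\frac1{2r^4}.
\end{equation}

By density, we may assume $v\in C_0^\infty(Q)$. Put $U=e^{\tau\va}v$. Then
$e^{\tau\va}\Delta v=P_1U+P_2U$, where
$$
P_1=\Delta+\tau^2|\nabla\va|^2,\qquad
P_2=-\tau(2\nabla\va\cdot\nabla+\Delta\va).
$$
The operator $P_1$ is symmetric and $P_2$ is skew-symmetric. Computing their
commutator, we have
\begin{align*}
2\RE(P_1U,P_2U)=\int_Q\bigl\{&4\tau\nabla^2\va(\nabla U,\nabla\ooo U)\\
&+\bigl(4\tau^3\nabla^2\va(\nabla\va,\nabla\va)-\tau\Delta^2\va\bigr)|U|^2
\bigr\}\,dxds.
\end{align*}
Therefore (5.1) gives
\begin{equation}
\|e^{\tau\va}\Delta v\|^2\ge\|P_1U\|^2-\frac25\tau\|r^{-1}\nabla U\|^2
+(2\tau^3-C\tau)\|r^{-2}U\|^2 .
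\end{equation}
Next, integration by parts shows that
$$
\|r^{-1}\nabla U\|^2=-\RE(P_1U,r^{-2}U)
+\int_Q\Bigl(\tau^2r^{-2}|\nabla\va|^2+\frac12\Delta(r^{-2})\Bigr)|U|^2dxds .
$$
As $|\Delta(r^{-2})|\le Cr^{-4}$, we obtain for large $\tau$
\begin{equation}
\tau\|r^{-1}\nabla U\|^2\le\frac12\|P_1U\|^2+3\tau^3\|r^{-2}U\|^2 .
\end{equation}
We insert (5.3) into (5.2) and find
$$
\|P_1U\|^2+\tau^3\|r^{-2}U\|^2\le2\|e^{\tau\va}\Delta v\|^2
$$
for large $\tau$. Since $\|VU\|\le C\|r^{-2}U\|$, we may replace $\Delta v$ by
$\Delta v-Vv$, with a larger constant. Furthermore,
$$
\|\ppp_s^2U\|\le\|\Delta U\|\le\|P_1U\|+2\tau^2\|r^{-2}U\|,
$$
because $U$ has compact support. Combining these estimates with (5.3), we
reach
\begin{equation}
\tau\|r^{-1}\ppp_sU\|^2+\frac1\tau\|\ppp_s^2U\|^2
\le C\|e^{\tau\va}(\Delta v-Vv)\|^2 .
\end{equation}

Finally, we extend $U$ by zero. As $r$ does not depend on $s$,
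$$
r^{-1}|\ppp_sU(x,0)|^2\le2\int_\R r^{-1}|\ppp_sU|\,|\ppp_s^2U|\,ds
\le\int_\R\Bigl(\tau r^{-2}|\ppp_sU|^2+\frac1\tau|\ppp_s^2U|^2\Bigr)ds .
$$
The weight $\va$ is even in $s$, and so
$\ppp_sU(x,0)=e^{\tau\va(x,0)}\ppp_sv(x,0)$. Integrating over $Q_0$ and using
(5.4), we obtain Lemma 2.1. $\blacksquare$

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and
scattering theory, Ann. Scuola Norm. Sup. Pisa (4) {\bf 2} (1975), 151--218.

\bibitem{AAC} E. Alberola, N. Aroua and P. Caro, The initial-to-final inverse
problem for the heat operator, arXiv:2608.17645.

\bibitem{BP} L. Baudouin and J.-P. Puel, Uniqueness and stability in an
inverse problem for the Schr\"odinger equation, Inverse Problems {\bf 18}
(2002), 1537--1554.

\bibitem{BY} M. Bellassoued and M. Yamamoto, {\it Carleman Estimates and
Applications to Inverse Problems for Hyperbolic Systems}, Springer, 2017.

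\bibitem{BI} I. Bouchouev and V. Isakov, The inverse problem of option
pricing, Inverse Problems {\bf 13} (1997), L11--L17.

\bibitem{BK} A. L. Bukhgeim and M. V. Klibanov, Global uniqueness of a class
of multidimensional inverse problems, Soviet Math. Dokl. {\bf 24} (1981),
244--247.

\bibitem{CCPZ} M. Ca\~nizares, P. Caro, I. Parissis and T. Zacharopoulos, The
initial-to-final-state inverse problem with time-independent potentials,
preprint.

\bibitem{CR} P. Caro and A. Ruiz, An inverse problem for data-driven
prediction in quantum mechanics, J. Math. Phys. {\bf 65} (2024).

\bibitem{CK} M. Cristofol and A. Kawano, Inverse problems for the diffusion
equation with one time observation, arXiv:2609.18814.

\bibitem{FK} A. Feizmohammadi and K. Krupchyk, Inverse spectral problems with
sparse data and applications to passive imaging on manifolds,
arXiv:2507.22723.

\bibitem{HS} N. Hayashi and S. Saitoh, Analyticity and smoothing effect for
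the Schr\"odinger equation, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 52}
(1990), 163--173.

\bibitem{H} L. H\"ormander, {\it The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.

\bibitem{IY23} O. Y. Imanuvilov and M. Yamamoto, Inverse parabolic problem
with initial data by a single measurement, arXiv:2305.04901.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, On unique continuation for
nonlinear Schr\"odinger equations, Comm. Pure Appl. Math. {\bf 56} (2003),
1247--1262.

\bibitem{Kl} M. V. Klibanov, Inverse problems and Carleman estimates, Inverse
Problems {\bf 8} (1992), 575--596.

\bibitem{LO} E. M. Landis and O. A. Oleinik, Generalized analyticity and some
related properties of solutions of elliptic and parabolic equations, Russian
Math. Surveys {\bf 29} (1974), 195--212.

\bibitem{LL} C.-L. Lin and Y.-H. Lin, Global recovery of a scalar diffusivity
from a single final state, arXiv:2610.32063.

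\bibitem{Ma} R. Mazzeo, Unique continuation at infinity and embedded
eigenvalues for asymptotically hyperbolic manifolds, Amer. J. Math. {\bf 113}
(1991), 25--45.

\bibitem{Ra} J. Rauch, Local decay of scattering solutions to Schr\"odinger's
equation, Comm. Math. Phys. {\bf 61} (1978), 149--168.

\bibitem{Tr} F. Triki, Coefficient identification in parabolic equations with
final data, arXiv:2005.05193.

\bibitem{Ya} D. R. Yafaev, {\it Mathematical Scattering Theory: Analytic
Theory}, Amer. Math. Soc., 2010.

\end{thebibliography}
\end{document}
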